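\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{{\bf A}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\newcommand{\iso}{\mathfrak i}

\begin{document}

\title{Integrals derived from the doubling method for all nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symplectic or split special orthogonal group over a number field. To every nilpotent orbit of $G$ and every $n$ we attach a global Rankin-Selberg integral for $G\times GL_n$, and we derive it from the generalized doubling integral. It depends on the cusp form only through the Fourier coefficient of the given orbit, and it represents the tensor product $L$-function. Its Eisenstein series is induced from a Speh representation whose length is the number of Jordan blocks of the orbit. This confirms a prediction of Ginzburg and Soudry for all these Fourier coefficients.
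\end{abstract}

\maketitle

\section{Introduction}

The doubling method of Piatetski-Shapiro and Rallis \cite{PS-R1}, as generalized in \cite{C-F-G-K}, represents tensor product $L$-functions without using any model of the cuspidal representation. Let $F$ be a number field with ring of adeles $\A$, and write $[B]=B(F)\backslash B(\A)$. Let $V$ be a symplectic space of dimension $m\ge2$, or a split quadratic space of dimension $m\ge3$, and let $G=Sp(V)$ or $SO(V)$. Let $\pi$ and $\tau$ be irreducible, unitary, cuspidal representations of $G(\A)$ and $GL_n(\A)$, unramified outside a finite set of places $S$.

The construction uses a group $H$ of the same type in $2nm$ variables, and an Eisenstein series $E^*(f_s)$ on $H(\A)$, induced from the Speh representation $\Delta(\tau,m)$ and normalized outside $S$. It also uses a unipotent subgroup $U_0$ with a character $\psi_0$, and an embedding $t$ of $G\times G$ in their stabilizer. For $\varphi\in\pi$, Ginzburg and Soudry \cite{G-S2} considered
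\begin{equation}\label{xi}
\xi(\varphi,f_s)(g)=\int\limits_{[G]}\int\limits_{[U_0]}\varphi(g')E^*(f_s)(ut(g,g'))\psi_0^{-1}(u)\,du\,dg'.
\end{equation}
Their Theorem 1 says that this function lies in $\pi$, up to an outer conjugation which we absorb in $t$, and that it is Eulerian. For data unramified outside $S$ and $\text{Re}(s)$ large,
\begin{equation}\label{basic}
\xi(\varphi,f_s)=L^S(\pi\times\tau,s+\tfrac12)\int\limits_{G(F_S)}\mathcal K(f_s)(g)\,\pi(g)\varphi\,dg,
\end{equation}
where $\mathcal K(f_s)$ is the kernel of the local doubling integrals at $S$.

They predicted that any global model of $\pi$, applied to \eqref{xi}, can be turned into a simpler integral which represents the same $L$-function. Their evidence was a list of examples. One of these is the orbit $(2^k)$ of $Sp_{2k}$, with $k$ even. For $n=1$ it gives the New Way integral of \cite{PS-R2}, and for $k=n=2$ it gives a new integral, which they conjectured to be Eulerian. Yan \cite{Y} proved that conjecture, and Jin and Yan \cite{J-Y} treated the same orbit for all even $k$ and all $n$. See \cite{Li} for covers of $SL_2$.

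In this paper we treat every nilpotent orbit. Let $x$ be a nilpotent element of the Lie algebra $\fg(F)$. The Fourier coefficient attached to $x$ is
$$
W_x(\varphi)=\int\limits_{[U_x]}\varphi(u)\psi_x^{-1}(u)\,du .
$$
For most $x$ the corresponding local functionals are not unique. Let $\lambda_1,\dots,\lambda_r$ be the sizes of the Jordan blocks of $x$, and put $m'=\sum_i\min(\lambda_i,2n)$. Then
$$
\big((\lambda_i-2n)_{\lambda_i>2n},\,1^{m'}\big)\qquad\text{and}\qquad\big((2n-\lambda_i)_{\lambda_i<2n},\,1^{m'}\big)
$$
are partitions of $m$ and $2nr$. They are the Jordan types of a nilpotent element $x^+$ for $G$ and of a nilpotent element $x^-$ for a split group $H_x$ in $2nr$ variables. A classical group $G'$ in $m'$ variables centralizes both. The blocks of size $2n$ give a theta series $\theta_{\Phi^0}$ on $G'$. Let $E^*(f'_s)$ be a normalized Eisenstein series on $H_x(\A)$, or on its double cover, induced from an explicit twist of $\Delta(\tau,r)$. Our integral is
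\begin{equation}\label{Z}
\mathcal Z_x(\varphi,f'_s,\Phi)=\int\limits_{[G']}\FJ_{x^+}(\varphi,\Phi^+)(g)\;\FJ_{x^-}(E^*(f'_s),\Phi^-)(g)\;\overline{\theta_{\Phi^0}(g)}\,dg .
\end{equation}
Here $\FJ$ denotes a Fourier-Jacobi coefficient and $\Phi=(\Phi^+,\Phi^-,\Phi^0)$ is a triple of Schwartz functions. Precise definitions are in Section \ref{prel}. The first factor is rapidly decreasing, so \eqref{Z} is meromorphic in $s$.

\begin{theorem}\label{main}
For every $x$ and $n$ there is a finite set of places $S_0$ such that the following holds whenever $S\supset S_0$. Let $\varphi\in\pi$ be $K$-finite, let $f'_s$ be a smooth, holomorphic section, and assume that $\varphi$, $f'_s$ and $\Phi$ are unramified outside $S$.
\begin{enumerate}
\item There is a smooth, holomorphic section $f_s$ on $H(\A)$, unramified outside $S$, such that
$$\mathcal Z_x(\varphi,f'_s,\Phi)=W_x(\xi(\varphi,f_s)).$$
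It depends on $\pi$ and $\varphi$ only through a choice of $\alpha\in C_c^\infty(G(F_S))$ with $\pi(\alpha)\varphi=\varphi$.
\item For $\text{Re}(s)$ large,
$$\mathcal Z_x(\varphi,f'_s,\Phi)=L^S(\pi\times\tau,s+\tfrac12)\int\limits_{G(F_S)}\mathcal K(f_s)(g)\,W_x(\pi(g)\varphi)\,dg .$$
\item Assume that $W_x$ is nonzero on some vector of $\pi$ unramified outside $S$. At every $s_0\in\mathbb C$, the least order of $\mathcal Z_x$ as the data vary equals the least order of $\xi$. In particular, $\mathcal Z_x/L^S(\pi\times\tau,s+\frac12)$ is holomorphic and nonzero at $s_0$ for suitable data.
\end{enumerate}
\end{theorem}

The case $x=0$ is \eqref{basic}. The orbit $(2^k)$ gives the integrals of \cite{PS-R2}, \cite{G-S2}, \cite{J-Y}, now also for odd $k$. Regular orbits give integrals of Whittaker type. See Section \ref{ex}. By part (3), each orbit which supports $\pi$ bounds the poles of $L^S(\pi\times\tau,s+\frac12)$ by those of an Eisenstein series in $2nr$ variables, in place of $2nm$. We do not give a closed formula for $f_s$, and we do not treat models which include a period over a reductive subgroup.

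For the proof we deform the grading which defines $U_0$, a technique due to Gomez, Gourevitch and Sahi \cite{G-G-S1}, \cite{G-G-S2}. The characters which appear along the way lie in a Slodowy slice and satisfy $X^{2n}=0$. This equation can be solved explicitly, and at each step it leaves a single orbit of characters. For blocks of size greater than $2n$, these orbits unfold the integral over $G$ to one over $G'$, much as in the work of Gomez and Zhu \cite{G-Z} and Wang \cite{W} on theta lifts. At the end we find $m-r$ blocks of size $2n$, which we remove by the descent identities of \cite{G-S1} and an orthogonal analogue. Section \ref{iden} contains the identities relating Eisenstein series, and Section \ref{pf} contains the deformation.

\section{Notations and Preliminaries}\label{prel}

\subsection{Some General Notations}
Put $N=2n$ and fix a nontrivial character $\psi$ of $F\backslash\A$. A \emph{space} $Y$ carries a nondegenerate form $\langle\,,\rangle$ of the same symmetry type as $V$. We write $-Y$ when the form is negated, and $\sim$ for Witt equivalence. Let $G(Y)$ be the connected isometry group and $\fg(Y)$ its Lie algebra. Put
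$$\kappa(X,y)=\tfrac12\text{tr}(Xy),\qquad \sigma_X(y,y')=\kappa(X,[y,y']),\qquad\psi_X(\exp y)=\psi(\kappa(X,y)).$$

A \emph{grading} is a diagonalizable element of $\fg(Y)$ with rational eigenvalues. Subscripts denote its eigenspaces. Let $X$ have degree $-2$. The grading is \emph{neutral} for $X$ if it is integral and $X^j:Y_j\to Y_{-j}$ is bijective for all $j\ge0$. For any grading, let $q(Y)$ be $Y_1/(Y_1\cap\ker X)$ with the form $\langle Xw,w'\rangle$. Its symmetry type is opposite to that of $V$. If $Y'$ is a space placed in degree zero, then $\fg(Y\perp Y')_1=\fg(Y)_1\oplus(Y_1\otimes Y')$, and $\sigma_X$ induces on $q(Y)\otimes Y'$ a fixed multiple of the product form. We normalize all symplectic spaces $q\otimes Y'$ in this way.

We realize the $p$-dimensional representation of $\mathfrak{sl}_2$ on $F^p$, with basis $e_0,\dots,e_{p-1}$, by
$$X_0e_i=e_{i+1},\qquad h_0e_i=(p-1-2i)e_i,\qquad Y_0e_i=i(p-i)e_{i-1}.$$

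Complete $x$ to an $\mathfrak{sl}_2$-triple with neutral grading $h$, and put $U_x=\exp\fg_{\ge2}$. Let $V(l)$ be the isotypic part of $V$ of the $l$-dimensional representation, and let $\mu_l$ be its multiplicity. Define
$$V^+=\bigoplus_{l>N}\ \bigoplus_{|j|<l-N}V(l)_j,\qquad V'=(V^+)^\perp,\qquad G'=G(V').$$
Let $\text{pr}$ be the orthogonal projection on $V^+$. Put $x^+=\text{pr}\circ x\circ\text{pr}$, $h^+=\text{pr}\circ h$ and $\Gamma=\text{pr}\circ x^n$. Then $h^+$ is neutral for $x^+$, the map $\Gamma:V_b\to V^+_{b-N}$ is bijective for $b\ge N$, and
\begin{equation}\label{Gamma}
\Gamma(V)=V^+,\qquad x^+\Gamma=\Gamma x,\qquad\langle\Gamma v,\Gamma v'\rangle=\langle x^nv,x^nv'\rangle .
\end{equation}

For $l<N$, let $V^-(l)$ be a space with a nilpotent element having $\mu_l$ blocks of size $N-l$, neutrally graded, such that
\begin{equation}\label{minus}
q(V^-(l))\cong q(V(l))\quad(l\text{ even}),\qquad V^-(l)_0\cong-V(l)_0\quad(l\text{ odd}).
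\end{equation}
These conditions determine it up to isometry. Let $(V^-,x^-)$ be the orthogonal sum over $l<N$, and put $H_x=G(V^-\perp V')$.

\subsection{Eisenstein Series}\label{eis}
Let $Y$ be a split space of dimension $Nc$, and let $Q$ be the stabilizer of a Lagrangian. In the symplectic case, let $q$ be a quadratic space. In the Weil representation attached to $q\otimes Y$, the Levi part of $Q$ acts on $\Phi(0)$ by $\chi_q|\det|^{\dim q/2}$. The character $\chi_q$ is multiplicative in $q$, depends only on its Witt class, and is genuine exactly when $\dim q$ is odd. In the orthogonal case put $\chi_q=1$.

Let $\chi$ be one of these characters. A \emph{section} is a smooth, entire section $f_s$ of the normalized induction from $Q$ of $\Delta(\tau,c)\chi|\det|^s$, unramified outside $S$. Put $E^*(f_s)=d_c^S(s)E(f_s)$, where
$$
d_c^S(s)=\begin{cases}
\prod_{j=1}^cL^S(\tau,\varrho_{c-j},2s+j)&\text{in the orthogonal case},\\
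L^S(\tau\otimes\chi,s+\frac{c+1}2)\prod_{j=1}^cL^S(\tau,\varrho_{c-j},2s+j)&\text{in the symplectic case},\\
\prod_{j=1}^cL^S(\tau,\varrho_{c-j+1},2s+j)&\text{in the metaplectic case}.
\end{cases}
$$
Here $\varrho_i=\wedge^2$ for even $i$ and $\varrho_i=\text{Sym}^2$ for odd $i$. Let $\mathcal E(Y,\chi)$ be the space of these families. They are meromorphic in $s$ and continuous in the section \cite{La}.

For the doubling integral we take $H=G(W)$, where
\begin{equation}\label{W}
W=(V\otimes F^{N-1})\perp V,\qquad\langle v\otimes e_i,v'\otimes e_j\rangle=(-1)^{i-n}\delta_{i+j,N-2}\langle v,v'\rangle .
\end{equation}
Then $U_0=\exp\fh_{\ge2}$ for the grading $h_0$, $\psi_0=\psi_{X_0}$, and $t(g,g')=(g\otimes1)\oplus g'$. The Lagrangian is spanned by the vectors $v\otimes e_i$, $i\ge n$, and $v\otimes e_{n-1}+v$. The sign in \eqref{W} absorbs the outer conjugation of \cite{G-S2}.

Identity \eqref{basic}, for $E^*(f_s)\in\mathcal E(W,1)$, is obtained in \cite{G-S2}, Sec.~2.3, from the unfolding and the unramified computation of \cite{C-F-G-K}. See \cite{C-F-K} for the remaining split groups. It extends from $K$-finite sections to smooth ones by continuity.

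In \eqref{Z} we take $E^*(f'_s)\in\mathcal E(V^-\perp V',\chi_{q(V)})$, and $\theta_{\Phi^0}$ is a theta series for $q(V(N))\otimes V'$. In the orthogonal case $H_x$ has two classes of Siegel parabolic subgroups. We use the one specified after Lemma \ref{final}.

Call a smooth function $\Psi$ on $[G(Y)]$ \emph{small} if it has the following property. Let $U=\exp\fu$ be a unipotent $F$-subgroup on which $\psi_X$ is a character, with $X$ rational. If the $(U,\psi_X)$-coefficient of $\Psi$ is not identically zero, then $X+\fu^\perp$ contains an element $\tilde X$, over $\bar F$, with $\tilde X^N=0$. This is a family of linear conditions on $\Psi$. It passes to translates, convolutions and Laurent coefficients.

\begin{lemma}\label{small}
The elements of $\mathcal E(Y,1)$ are small.
\end{lemma}

\begin{proof}
For $v\notin S$, the representation $\Delta(\tau_v,c)$ is induced from a character of the parabolic subgroup of type $(c^n)$ (\cite{C-F-G-K}, Sec.~2.2). So the local component of our induced representation is induced from a character of the stabilizer $P$ of a flag of length $N$. A nonzero coefficient gives a nonzero $(U,\psi_X)$-equivariant functional on it. By Bruhat theory (\cite{B-Z}, 6.9 and 6.15), $\psi_X$ is trivial on $U(F_v)\cap P^g$ for some conjugate $P^g$. Hence $X\in\fu^\perp+(\mathfrak p^g)^\perp$. The second summand is the nilradical of $\mathfrak p^g$, and its elements have $N$-th power zero.
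\end{proof}

\subsection{The Lemma on Exchanging Roots}
Let ${\bf G}$ be $G(Y)$ or $G\times G(Y)$. Fix a grading of its Lie algebra and an element $X$ of degree $-2$. Let $\fu$ be a graded subspace which lies in degrees $\ge1$ and contains all of degree $\ge2$. Let $\fw$ be the quotient of $\fu_1$ by the radical of $\sigma_X$. Then $\exp y\mapsto(y_1,\kappa(X,y))$ is a homomorphism from $U=\exp\fu$ to the Heisenberg group of $\fw$.

Let $Y'$ be a nondegenerate subspace of degree zero which is killed by $X$, and whose full isometry group preserves $\fu$. Let $J$ be a semidirect product of $G(Y')$ and a unipotent group. Assume that $J$ normalizes $\fu$ and $\fu_{>1}$, and fixes $\kappa(X,\cdot)$ on $\fu$. Then $J$ acts on $\fw$, and we have the Weil representation $\omega$ and theta series $\theta_\Phi$ on $UJ$. In the symplectic case they are defined on the double cover. In the orthogonal case, $\fw$ is the sum of a trivial $G(Y')$-module and $q\otimes Y'$, with $q$ symplectic, and we let $G(Y')$ act linearly in the Schr\"odinger model given by a Lagrangian of $q$. Define
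$$\FJ_{\fu,X}(\Psi,\Phi)(j)=\int\limits_{[U]}\Psi(uj)\overline{\theta_\Phi(uj)}\,du,\qquad j\in J(\A).$$
When $\fu$ is the whole part of degree $\ge1$ for a grading $h'$, we write $\FJ_{h',X}$. When moreover $h'$ is neutral, we write $\FJ_X$.

We choose $S_0$ to contain the Archimedean places, and so that outside it $\psi$ is unramified and the finitely many subspaces, forms and exponential maps used below have good reduction. Schwartz functions are standard outside $S$. Call $\Psi$ \emph{admissible} if it is unramified outside $S$, of uniform moderate growth, and small in the $G(Y)$ variable. When ${\bf G}=G\times G(Y)$ we also require $\Psi$ and its derivatives to decrease rapidly in the $G$ variable.

Let $\rho$ denote right translation. For linear maps $P,P'$ on admissible functions, write $P\prec P'$ if for every Schwartz function $\Xi$ on ${\bf G}(F_S)$ there is a Schwartz function $\Xi'$ with $P\rho(\Xi)=P'\rho(\Xi')$. Write $P\approx P'$ if also $P'\prec P$. The theorem of Dixmier and Malliavin \cite{D-M} has two consequences which we use often. First, if $P\approx P'$, then $P$ and $P'$ have the same image on $\mathcal E(Y,1)$. Second, let $B$ be a subgroup of ${\bf G}$. If for each $\alpha\in C_c^\infty(B(F_S))$ we have $P\rho(\alpha)=P'\rho(\beta)$, with $\beta$ a rapidly decreasing measure, then $P\prec P'$.

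The next lemma is a form of \cite{I}, Prop.~1.3, and \cite{G-R-S2}, Lemma 7.1.

\begin{lemma}\label{exch}
1. Put $\beta(w)=\langle\Phi',\omega(w)\Phi\rangle$ for $w\in\fw(F_S)$, and lift $\fw$ linearly to $\fu_1$. The $\psi_X$-coefficient of $\rho(\beta)\Psi$ along the kernel of $U\to\fw$ is $\theta_{\Phi'}(uj)\,\FJ_{\fu,X}(\Psi,\Phi)(j)$ at the point $uj$.

2. Up to $\approx$, the map $\FJ_{\fu,X}(\cdot,\Phi)$ does not depend on $\Phi\ne0$.

3. Let $\iso\subset\fw$ be isotropic and stable under $J$ and under the isometry group of $Y'$. Let $\fu^\flat\subset\fu$ be the inverse image of $\iso^\perp$. Then $\FJ_{\fu,X}\approx\FJ_{\fu^\flat,X}$.
\end{lemma}

\begin{proof}
Fix $j$. The coefficient of $\Psi$ along the kernel is a smooth automorphic function on the Heisenberg group with central character $\psi$. It therefore equals $\theta_{\Phi_j}(uj)$ for a Schwartz function $\Phi_j$, and $\FJ_{\fu,X}(\Psi,\Phi)(j)=\langle\Phi_j,\Phi\rangle$. Applying $\rho(\beta)$ replaces $\Phi_j$ by $\omega(\beta)\Phi_j=\langle\Phi_j,\Phi\rangle\Phi'$. This gives the first part. Pairing with $\theta_{\Phi'}$ gives the second.

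For the third part, choose an isotropic space $\iso^*$ dual to $\iso$, and use the mixed model, in which $\Phi$ is a function on $\iso^*(\A)$ with values in the Weil representation of $\iso^\perp/\iso$. Take $\Phi=\Phi_1\otimes\Phi_2$ and unfold the sum over $\iso^*(F)$ in $\theta_\Phi$. Since $J$ acts on $\iso$ with determinant one, we get
$$\FJ_{\fu,X}(\Psi,\Phi)=\int\limits_{\iso^*(F_S)}\overline{\Phi_1(y)}\,\FJ_{\fu^\flat,X}(\rho(\exp y)\Psi,\Phi_2)\,dy .$$
This proves one direction. As $\Phi_1$ is arbitrary, the other follows by taking for $B$ the inverse image of $\iso^*$ in $U$.
\end{proof}

From now on we often omit $\Phi$ from the notation.

\subsection{Slodowy Slices}\label{slice}
Let $W=(M\otimes F^p)\perp W'$ be a space on which $(Y_0,h_0,X_0)$ acts through $F^p$ by skew operators, and let $\fh=\fg(W)$. Put
$$\fs=\ker\text{ad}\,Y_0,\qquad\fz=\ker\text{ad}\,X_0,\qquad\fc=[Y_0,\fh]=\fs^\perp .$$
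Then $\fh=\fc\oplus\fz$, and $\fs$ is dual to $\fz$. The following is a variant of standard facts; compare \cite{G-G}.

\begin{lemma}\label{normal}
Let $X\in X_0+\fs$. Then $\sigma_X$ is nondegenerate on $\fc$, with determinant independent of $X$.

Suppose that $X$ has degree $-2$ for a grading $h_0+\eta$, where $\eta$ commutes with the triple. Let $\fl\subset\fc_1$ be Lagrangian and put $\fu=\fh_{\ge2}+\fc_{>1}+\fl$. Then every element of $X+\fu^\perp$ is conjugate under $\exp\fu$ to an element of $X+\fs_{>-2}$.
\end{lemma}

\begin{proof}
In the grading $h_0$, the form $\sigma_{X_0}$ pairs $\fc_a$ perfectly with $\fc_{2-a}$. An element of $\fs$ pairs $\fc_a$ with $\fc_{a'}$ only if $a+a'\le0$. So the Gram matrix is block triangular.

Now use the grading $h_0+\eta$. The space $\fc^+=\fc_{>1}+\fl$ is Lagrangian in $\fc$. If $y\in\fu^\perp$ has degree $j$, then $j>-2$ and $\kappa(y,\cdot)$ vanishes on $\fc^+$. Hence there is $y'\in\fc^+$ of degree $j+2$ with $y-[X,y']\in\fs$. Conjugation by $\exp y'$ moves the component of degree $j$ into $\fs$ and does not change lower components. Proceed by increasing $j$.
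\end{proof}

Write $X\in X_0+\fs$ as
$$X=X_0+\sum_{j=1}^pA_j\otimes Y_0^{j-1}+B+C+D,$$
where $A_j\in\text{End}(M)$, $D\in\fg(W')$, $C:M\otimes e_{p-1}\to W'$, and $B:W'\to M\otimes e_0$ is minus the adjoint of $C$. We view $C$ and $B$ as maps from and to $M$. Put $A=pA_1$, so that $\kappa(X,y\otimes1)=\kappa(A,y)$.

\begin{lemma}\label{eqs}
1. If $p=N$ and $X^N=0$, then $X=X_0+D$.

2. Let $W$ be as in \eqref{W}. There are constants $c_j\in\mathbb Q$ such that $X^N$ vanishes on $V\otimes e_0$ if and only if
\begin{equation}\label{rel}
A_j=c_jA^j,\qquad DC=-CA,\qquad\langle Cv,Cv'\rangle=\langle A^nv,A^nv'\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Identify $M$ with $M\otimes e_0$. Then $M\otimes F^p=\bigoplus_{i<p}X^iM$, and for $v\in M$, $w\in W'$,
\begin{equation}\label{comp}
X^pv=\sum_{j=1}^pX^{p-j}P_jv+Cv,\qquad Xw=Dw+Bw .
\end{equation}
Here $P_1=A$, and $P_j$ is a noncommutative polynomial over $\mathbb Q$ in the $A_i$, homogeneous of weight $j$ when $A_i$ has weight $i$. The coefficient of $A_j$ in $P_j$ is that of $e_{p-j}$ in $\sum_iX_0^iY_0^{j-1}X_0^{p-1-i}e_0$, which is positive. So the $P_j$ determine the $A_j$ recursively. The first part follows.

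For $p=N-1$, apply $X$ to \eqref{comp}. We find that $X^NM=0$ if and only if
$$P_{j+1}=-P_jA\quad(j<p),\qquad BC=-P_pA,\qquad DC=-CA .$$
The first equations say that $P_j=(-1)^{j-1}A^j$, which amounts to $A_j=c_jA^j$. The second then reads $BC=-A^N$. By \eqref{W}, $\langle Cv,Cv'\rangle=-(-1)^n\langle BCv,v'\rangle$, and this gives \eqref{rel}.
\end{proof}

\section{Identities relating Eisenstein series}\label{iden}

In this section $W=W_N\perp W'$ is a split space of dimension $Nc$, where $W_N=M\otimes F^N$ and $\dim W'=Nc'>0$. We use the notation of Sec.~\ref{slice}, with $p=N$.

\subsection{Separating the Blocks of Size $N$}
Let $x'\in\fg(W')$ satisfy $(x')^N=0$, and let $h'$ be neutral for it. Let $Y'\subset W'$ be a nondegenerate subspace killed by $x'$ and $h'$. Let $\eta_0$ be an integral grading of $W_N$ which commutes with the triple. Put $\eta=\eta_0+h'$, $h_1=h_0+\eta$ and $X=X_0+x'$. In the grading $h_1$, let $\fr$ be the radical of $\sigma_X$ on $\fh_1$. It is the centralizer of $X$ in $\fh_1$.

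\begin{lemma}\label{rad}
The $(\exp\fh_{\ge2},\psi_X)$-coefficient of a small function is left invariant under $\exp\fr(\A)$.
\end{lemma}

\begin{proof}
Expand along $\fr$. A nonzero term gives $\tilde X\in X+y+\fh_{\ge0}$ with $\tilde X^N=0$, where $y\in\fh_{-1}$ represents the character of that term on $\fr$. The component of $\tilde X^N$ of degree $1-2N$ is $\sum_{i<N}X^iyX^{N-1-i}$, so this sum vanishes. Hence $y$ is orthogonal to all operators $\sum_{i<N}X^{N-1-i}RX^i$, with $R\in\text{End}(W)$.

These operators form an ideal in the commutant of $X$. The ideal contains the projection on $W_N$: take $R(v\otimes e_{N-1})=v\otimes e_0$, and $R=0$ on the other summands. An element of $\fr$ has no component in $\text{End}(W')$, since the commutant of $x'$ lies in degrees $\le0$. So $\fr$ lies in the ideal, and the character is trivial.
\end{proof}

\begin{proposition}\label{sep}
As maps to functions on $G(Y')$, we have $\FJ_{h_1,X}\approx\FJ_{x'}\circ\FJ_{X_0}$.
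\end{proposition}

\begin{proof}
For rational $T\in[0,1]$ use the grading $h_0+T\eta$, and put $\fu_T=\fc_{\ge1}\oplus\fz_{\ge2}$. Let $U'$ be the unipotent group which defines $\FJ_{x'}$. The group $J=U'G(Y')$ commutes with the triple and lies in degrees $\ge0$. So $R_T=\FJ_{x'}\circ\FJ_{\fu_T,X_0}$ is defined, and $R_0$ is the right hand side. The map $R_T$ changes only at finitely many critical values of $T$.

At such a value, split $\fc_1=\fc_1^-\oplus\fc_1^0\oplus\fc_1^+$ according to the sign of $\eta$. For $T<1$ and small $\epsilon>0$, Lemma \ref{exch}(3) with $\iso=\fc_1^+$ gives $R_T\approx R_{T+\epsilon}$.

Let $T>0$. Since $\fz$ has nonpositive degrees for $h_0$, its degrees can cross the value $2$ only upward. Hence the algebra $\fu^\flat$ attached to $\iso=\fc_1^-$ is $\fu_{T-\epsilon}\oplus\fz_2$. Expand $R_{T-\epsilon}$ along $\fz_2$. The terms are $\FJ_{x'}\circ\FJ_{\fu^\flat,X_0+y}$, with $y\in\fs_{-2}(F)$. The Heisenberg group does not change, because $y$ has negative $\eta$-degrees and $\fu^\flat_1$ has nonpositive ones.

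If a term is nonzero, smallness gives $\tilde X\in X_0+y+\fh_{>-2}$ with $\tilde X^N=0$. The lowest component of this equation is $(X_0+y)^N=0$. By Lemma \ref{eqs}(1), $y$ lies in $\fg(W')$, where it has $h'$-degree $-2/T$. The integration over $U'$ now forces $y=0$ if $T<1$, and $y=x'$ if $T=1$. For $T<1$, Lemma \ref{exch}(3) gives $R_{T-\epsilon}\approx R_T$.

For $T=1$ we find that $R_{1-\epsilon}=\FJ_{\fu,X}$, with
$$\fu=\fh_{\ge2}+\fc_1^-+\fc_1^0+\fg(W')_1 .$$
The spaces $\fc_1$ and $\fg(W')_1$ are nondegenerate and orthogonal for $\sigma_X$. Since $(x')^N=0$, the maps $W_N\to W'$ which commute with $X$ form the graded space $\text{Hom}(W_N/XW_N,W')$, just as for $X_0$. Thus $\dim\fr=\dim\fz_1-\dim\fg(W')_1$, and $\fh_1=\fr\oplus\fc_1\oplus\fg(W')_1$. By Lemma \ref{rad} we may add $\fr$ to $\fu$. Lemma \ref{exch}(3), with $\iso=\fc_1^-$, completes the proof.
\end{proof}

\subsection{The Descent}
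In the orthogonal case, we match the Siegel parabolic subgroups of $G(W')$ and $G(W)$ by $L'\mapsto X_0^nW_N\oplus L'$.

\begin{proposition}\label{desc}
The map $\FJ_{X_0}$ takes $\mathcal E(W,1)$ onto $\mathcal E(W',\chi_{-q(W_N)})$.
\end{proposition}

\begin{proof}
By Proposition \ref{sep} and induction on $\dim M$, it suffices to treat one step. In the symplectic case $W_N$ is then a single block, and we allow any character $\chi$ on $G(W)$. In the orthogonal case $W_N=I\oplus I^*$ is a sum of two isotropic blocks. There Proposition \ref{sep} allows us to add $\pm(N+1)$ to the degrees in $I$ and $I^*$, which we do. The grading becomes even, and our coefficient is the constant term along the stabilizer of $I$, followed by the Whittaker coefficient on $GL(I)$.

Let $U=\exp\fh_{\ge1}$, and let $Q$ be the stabilizer of $X_0^nW_N\oplus L'$. We claim that the coefficient of $E^*(f_s)$ is $E^*(\Lambda_sf_s)$, where, at the places of $S$ and for $\text{Re}(s)$ large,
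\begin{equation}\label{Lambda}
\Lambda_sf_s(g)=\int\limits_{(U\cap Q)(F_S)\backslash U(F_S)}\ell(f_s(ug))\,\overline{\omega(ug)\Phi(0)}\,du .
\end{equation}
Here $\ell$ is a nonzero $GL(L')$-map from $\Delta(\tau,c)$ to a twist of $\Delta(\tau,c')$, given by a constant term and Whittaker coefficients of $\tau$. In the orthogonal case $\omega$ is the character $\psi_{X_0}$.

For symplectic and metaplectic groups the claim is the normalized form of Theorem B of \cite{G-S1}, proved there in Sections 7 and 8, applied to the additive character determined by $q(W_N)$.

For orthogonal groups, decompose the constant term according to $i=\dim(L\cap I)$, where $L$ runs over the Lagrangians. By the cuspidal support only $i=0,n,N$ occur. For $i=0,N$, the group $GL(I)$ acts through a Speh representation of length two, which is not generic. The term $i=n$ comes from the constant term
$$\tau|\cdot|^{-(c-1)/2}\otimes\Delta(\tau,c-2)\otimes\tau|\cdot|^{(c-1)/2}$$
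of $\Delta(\tau,c)$, by the intertwining integral which dualizes the last factor and moves it to the second place. It is an Eisenstein series on $GL(I)\times G(W')$, induced from $\tau|\cdot|^{s-(c-1)/2}\times\tau^\vee|\cdot|^{-s-(c-1)/2}$ and from $\Delta(\tau,c-2)|\cdot|^s$. The intertwining integral and the Jacquet integral on $GL(I)$ together give \eqref{Lambda}. Outside $S$, the formulas of Gindikin-Karpelevich and Casselman-Shalika give the factor
$$\frac{L^S(\tau,\wedge^2,2s+c-1)}{L^S(\tau,\wedge^2,2s+c)}\cdot\frac{L^S(\tau\times\tau,2s+1)}{L^S(\tau\times\tau,2s+c-1)}\cdot\frac1{L^S(\tau\times\tau,2s+1)}=\frac{d^S_{c-2}(s)}{d^S_c(s)}.$$
This proves the claim.

The section $\Lambda_sf_s$ can be read off from the Siegel constant term of $E^*(\Lambda_sf_s)$, so $\Lambda_s$ is a meromorphic family of continuous maps. It remains to show that it is onto and entire. Every Lagrangian $L$ is $U$-conjugate to the graded Lagrangian $\text{gr}\,L$ spanned by the lowest components of its vectors. The locally closed set $\Omega=Q\backslash QUG(W')$ consists of those $L$ for which $X_0^n$ kills $\text{gr}\,L$. Call a section \emph{good} if its support misses $\bar\Omega\setminus\Omega$ at every place of $S$. For good sections, \eqref{Lambda} is an integral over a compact set, and is entire.

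The map $\ell$ is onto, because its image is a nonzero module over the Schwartz algebra in an irreducible smooth representation \cite{B-K}. Let $f'_s$ be a section on $G(W')$. By a partition of unity and translation, we may assume that it has compact support in the open cell, with coordinate $\bar u$. Lift $f'_s(\bar u)$ through $\ell$ to a function $b_s(\bar u)$ which is entire in $s$, and smooth of compact support in $\bar u$. This is possible because these spaces of scalar functions are nuclear. Choose a smooth function $a(u,\bar u)$ of compact support such that $\int a(u,\bar u)\overline{\omega(u\bar u)\Phi(0)}\,du=1$ on the support of $b_s$. Put $f_s(u\bar u)=a(u,\bar u)b_s(\bar u)$, and extend this from $\Omega$ to a good section. Then $\Lambda_sf_s=f'_s$.

Suppose that $\Lambda_s$ has a pole at $s_0$. Its leading term gives a nonzero $(\exp\fh_{\ge2},\psi_{X_0})$-equivariant functional on the induced representation at $s_0$, which vanishes on good sections. We exclude this one place at a time, by showing that no such functional is supported outside $\Omega$.

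At a finite place it suffices, by \cite{B-Z}, to consider a graded $L\notin\Omega$. If $X_0L\not\subset L$, then $\psi_{X_0}$ is nontrivial on the unipotent radical of the stabilizer of $L$. Otherwise $X_0|_L$ has a block of size greater than $n$. This happens only in the orthogonal case, and we would get a degenerate Whittaker functional on $\Delta(\tau_v,c)$ attached to $X_0|_L$. There is none, by \cite{G-G-S1}, Theorem A, since $\Delta(\tau_v,c)$ has no generalized Whittaker functional for such an orbit (\cite{C-F-Go-K}, Sec.~2.2).

At an Archimedean place, $\Delta(\tau_v,c)$ is a quotient of a representation induced from a character of the parabolic subgroup of type $(c^n)$ (\cite{C-F-Go-K}, Sec.~2.2). So our functional becomes a distribution on a variety of flags of length $N$, with middle term $L$. Suppose that $\psi_{X_0}$ is trivial on the stabilizer of a flag. As in Lemma \ref{small}, the nilradical of that flag contains some $\tilde X\in X_0+\fh_{>-2}$. Then $\tilde X^nL=0$, and so $L\in\Omega$. Thus every point of the support is fixed by a unipotent element on which the character is nontrivial. Stratify the complement of $\Omega$ by invariant submanifolds on which the stabilizers have constant dimension. By \cite{J-S-Z}, Lemma 3.4, none of them supports an equivariant distribution.
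\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

Now $W$ is the space \eqref{W}, and we use Sec.~\ref{slice} with $p=N-1$. We work with admissible functions $\Psi$ on $G\times H$, and embed subgroups of $G$ by $j\mapsto(j,t(1,j))$.

\subsection{A Family of Periods}
For rational $T\in[0,1]$, let $\eta_T$ be the following grading of the second summand $V$ of $W$. It is zero on $V_0^+\perp V'$, and it equals $\pm\max(Tb-N,0)$ on $V^+_{\pm(b-N)}$, for $b>N$. Let $V^T=\ker\eta_T$, and put
$$h_T=h_0+T(h\otimes1)+\eta_T .$$
Degrees in $W$ and $\fh$ refer to $h_T$, while $V_b$ and $V_b^+$ still refer to $h$. Let $X_T\in X_0+\fs$ be the element with $A_j=0$ and $D=0$, with $C=\Gamma$ on $V_b$ for $Tb>N$, and with $C=0$ on the other $V_b$. It has degree $-2$. Put
$$\fu_T=\fc_{\ge1}\oplus\fz_{\ge2},\qquad U_T=\exp\fu_T,\qquad J_T=G(V^T)\ltimes\exp(\fg_{\eta_T>0}).$$

Every degree in $\fh$ is piecewise of the form $aT+a'$, with $a'$ an even integer. So $\fh_1=0$ outside a finite set of critical values. We include among the critical values $T=1$ and the points where $\fu_T$ or $X_T$ changes. For noncritical $T$, $\psi_{X_T}$ is a character of $U_T$. The group $t(U_x\times J_T)$ normalizes $U_T$ and fixes this character. Indeed, $G(V^T)$ fixes $X_T$, and elements of positive degree move $X_T$ by $\fs_{>-2}$, which is orthogonal to $\fu_T$. Define
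$$P_T(\Psi)=\int\limits_{[J_T]}\int\limits_{[U_x]}\int\limits_{[U_T]}\Psi(j,ut(u',j))\,\psi_{X_T}^{-1}(u)\psi_x^{-1}(u')\,du\,du'\,dj .$$
This converges by the rapid decay of $\Psi$. It is constant between critical values, and
\begin{equation}\label{P0}
P_0(\varphi\otimes E^*(f_s))=W_x(\xi(\varphi,f_s)).
\end{equation}

The degrees of the components $A_j$, $C$, $D$ of $\fs$ have the forms
$$2j-2+Td,\qquad N-2-Tb+z,\qquad z+z',$$
where $d,b$ are integers and $z,z'$ are eigenvalues of $\eta_T$. Each of these functions of $T$ is nonincreasing once it has become $\le-2$. This is clear for the first and third. The second is concave if $z\le0$, and it equals $\max(N-Tb,T(b'-b))-2$ if $z=\max(Tb'-N,0)$. By duality, the space $\fz_{\ge2}$ increases with $T$ and is continuous from the right.

\subsection{Crossing a Critical Value}
Fix a critical value $T$. Degrees refer to $h_T$, and subscripts $\pm$ denote the objects at $T\pm\epsilon$. Let $\fl_\pm\subset\fc_1$ be the part whose degree is greater than $1$ at $T\pm\epsilon$. Put
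$$\fu'=\fh_{\ge2}+\fc_{>1}+\fl_-,\qquad U'=\exp\fu'.$$
By the last paragraph, $\fu'\supset\fu_-$, and $\fu_+=\fh_{\ge2}+\fc_{>1}+\fl_+$ if $T<1$.

By \eqref{Gamma}, there is an element $X_*\in X_0+\fs$ which satisfies \eqref{rel} with $(A,C,D)=(x,\Gamma,-x^+)$. For $T=1$ we define $X_+=X_*$ and $J_+=G'\ltimes\exp(\fg_{h^+\ge1})$. In all cases, let $P'$ be defined like $P_T$, with the data $(J_+,U',X_+)$.

\begin{lemma}\label{cross}
We have
\begin{equation}\label{a}
P_-(\Psi)=\int\limits_{(J_+\cap G(V^T))(\A)\backslash G(V^T)(\A)}P'(\rho(j)\Psi)\,dj,
\end{equation}
and, if $T<1$,
\begin{equation}\label{b}
P'(\Psi)=\int\limits_{(\fl_-/\fl_-\cap\fl_+)(\A)}P_+(\rho(\exp y)\Psi)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Expand the inner integral of $P_-$ along the abelian group $U'/U_-$. The characters are $\psi_X$, with $X=X_-+y$, where $y\in\fs_{-2}(F)$ has degrees greater than $-2$ at $T-\epsilon$. The space $\fl_-$ is Lagrangian for each such $X$, since $[\fl_-,\fl_-]$ has degrees greater than $2$ at $T-\epsilon$. The groups $U_x$ and $\exp(\fg_{\eta_T>0})$ fix all these characters, and $G(V^T)(F)$ permutes them.

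Suppose that the term of $X$ survives the integration over $U_x$. Apply smallness to the group $U't(U_x,1)$, and then Lemma \ref{normal}. We get $\tilde X\in X+\fs_{>-2}$ with $\tilde X^N=0$ and $\tilde A\in x+\fg_{h>-2}$. Taking lowest components, $X^N=0$, and $A=0$ if $T<1$, while $A=x$ if $T=1$. Both $X$ and $\tilde X$ satisfy \eqref{rel}.

Let $I=\bigoplus_{Tb>N}\Gamma(V_b)$, the part of $V$ of positive $\eta_T$-degree. For $Tb>N$, the map $C$ takes $V_b$ to $\Gamma(V_b)$. This component has degree $-2$ at $T-\epsilon$ as well, so $C=\Gamma$ on $V_b$. For $Tb<N$, the vectors of $C(V_b)$ have negative degree, so they are determined by their pairings with $I$. These are prescribed by \eqref{rel}. Likewise \eqref{rel} prescribes $D$ on $I$, and this determines $D$, as $D$ is skew of degree $-2$. So $X$ is determined by the map $C:V_b\to V^T$ with $b=N/T$. If this $V_b$ is zero, then $X=X_+$.

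Assume that $V_b\ne0$. The operator $\tilde A^N$ is injective on $V_{\ge N}$, because $x^N$ is. By \eqref{rel}, so is $\tilde C$. But $\tilde C(V_{\ge b})\subset C(V_b)+I$ and $\dim I=\dim V_{>b}$. Hence $C$ is injective on $V_b$. By \eqref{rel}, $C$ and $\Gamma$ induce the same form on $V_b$. By Witt's theorem $X$ is $G(V^T)(F)$-conjugate to $X_+$. In the orthogonal case the determinant can be corrected by a reflection in $V'$. The stabilizer of $X_+$ is $J_+\cap G(V^T)$, and unfolding the sum gives \eqref{a}.

For $T<1$, both $\fl_-$ and $\fl_+$ are Lagrangian for $X_+$. By \cite{G-R-S2}, Lemma 7.1, the coefficient along $U'$ is the integral over $(\fl_-/\fl_-\cap\fl_+)(\A)$ of the coefficient along $U_+$. The group $U_x\times J_+$ preserves both groups and their characters, and acts on this quotient with determinant one. Moving $\exp y$ to the right gives \eqref{b}.

The interchanges of sums and integrals are justified by integration by parts along $\fh_2$ and $\fl_+$. This gives rapid decay in the summation or integration variable, at the cost of polynomial growth in $j$.
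\end{proof}

\subsection{The Places Outside $S$}
The orbit in \eqref{a} is not closed when $T<1$, so the following lemma does not follow from a single step. Its proof uses the end of the deformation.

\begin{lemma}\label{loc}
In \eqref{a} and \eqref{b} we may replace $\A$ by $F_S$. Moreover $P'\prec P_-$, and $P_+\prec P'$ if $T<1$.
\end{lemma}

\begin{proof}
Let $v\notin S$. For the moment we assume that $\Psi$ is unramified at $v$ only. Let $L_T=\prod_{Tb>N}GL(\Gamma(V_b))\subset G$, acting on the spaces $V^+_{\pm(b-N)}$. It commutes with the triple, with all our gradings, and with $G(V^T)$.

Let $T<1$, $z\in L_+(F_v)$ and $y\in\fl_-(F_v)$, and suppose that $P_+(\rho(z\exp y)\Psi)\ne0$. Invariance under $\exp\fh_2(\mathcal O_v)$ shows that $X'=\text{Ad}(z^{-1})X_+$ is integral. By Lemma \ref{normal}, $\sigma_{X'}$ is unimodular on $\fc_1(\mathcal O_v)$, and $\fl_\pm$ are Lagrangian for it. Invariance under $\exp\fl_+(\mathcal O_v)$ then shows that $y$ is integral modulo $\fl_-\cap\fl_+$. Taking $z=1$ settles \eqref{b}.

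For \eqref{a} we prove the following by descending induction on the critical value $T$.

\smallskip
\emph{If $z\in L_-(F_v)$, $j\in G(V^T)(F_v)$ and $P'(\rho(jz)\Psi)\ne0$, then $z\in L_-(\mathcal O_v)$ and $j\in J_+(F_v)G(V^T)(\mathcal O_v)$.}
\smallskip

Let $T=1$. As above, $\text{Ad}(jz)^{-1}X_*$ is integral, and hence so is $(jz)^{-1}\Gamma$. Now $\Gamma$ maps $V(\mathcal O_v)$ onto $V^+(\mathcal O_v)$. Thus $z^{-1}$ is integral on both $V^+_i$ and $V^+_{-i}$, for all $i>0$, and so $z\in L_-(\mathcal O_v)$. Also $j^{-1}$ embeds the unimodular lattice $V_0^+(\mathcal O_v)$ in $V^1(\mathcal O_v)$. Witt's theorem over $\mathcal O_v$ gives the assertion on $j$.

Let $T<1$. By the Iwasawa decomposition in $G(V^T)(F_v)$, we may assume that $z'=jz$ lies in $L_+(F_v)$. By \eqref{b} and the second paragraph of this proof, $P_+(\rho(z')\Psi_1)\ne0$ for some translate $\Psi_1$ of $\Psi$ at the other places. The period $P_+$ is the period $P_-$ of the next critical value. By \eqref{a} at that value and the induction hypothesis, $z'\in L_+(\mathcal O_v)$. This completes the induction. Taking $z=1$ settles \eqref{a}.

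Now let $\beta$ be a Schwartz function on $\fh_2(F_S)$, acting through the exponential map. By \eqref{a},
$$P_-(\rho(\beta)\Psi)=\int\hat\beta(\text{Ad}(j^{-1})X_+)\,P'(\rho(j)\Psi)\,dj,$$
where the integral is over $F_S$-points. The orbit of $X_+$ is a locally closed submanifold of $\fh_{-2}(F_S)$. So every smooth function of compact support on it is the restriction of some $\hat\beta$. Hence for each $\alpha\in C_c^\infty(G(V^T)(F_S))$ there is $\beta$ with $P'\rho(\alpha)=P_-\rho(\beta)$, and $P'\prec P_-$. The same argument, with $\beta$ on $\fl_+$ and $\alpha$ on $U'$, gives $P_+\prec P'$.
\end{proof}

\subsection{The Last Period}
Let $P_*$ be the period $P'$ at $T=1$. Grade $\fg\oplus\fh$ by $(h^+,h_1)$, and consider the element $(x^+,X_*)$ of degree $-2$. It is orthogonal to the diagonal copy of $\fg$, since $D=-x^+$. Also, $t(U_x,1)\subset U'$. Therefore $P_*(\Psi)$ is the integral over $[G']$ of the $\psi_{(x^+,X_*)}$-coefficient of $\Psi$ along
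$$(\fg\oplus\fh)_{\ge2}+\iso,\qquad\iso=\fg_1^{\text{diag}}\oplus\fl_- .$$
Let $\fr$ be the radical of $\sigma_{X_*}$ on $\fh_1$, and put $\fw=\fg_1\oplus\fh_1/\fr$. Since $\fr\cap\fc_1=0$, the space $\iso$ embeds in $\fw$ as an isotropic subspace.

\begin{lemma}\label{final}
There is a graded, $X_*$-stable decomposition $W\cong W_N\perp V^-\perp V'$, in which $X_*$ acts as $x^-$ on $V^-$ and as zero on $V'$. On $W_N$ all its blocks have size $N$, and $q(W_N)\sim-q(V)$ for a neutral grading. Moreover, $\iso^\perp/\iso$ is the sum of a trivial $G'$-module and $(-q(V(N)))\otimes V'$.
\end{lemma}

\begin{proof}
The element $X_*$ kills $V'$. It preserves each $W(l)=(V(l)\otimes F^{N-1})\perp V^+(l)$, where $V^+(l)=V^+\cap V(l)$. By \eqref{comp} and \eqref{Gamma}, $W(l)$ is generated under $X_*$ by $V(l)=V(l)\otimes e_0$. So $X_*^N=0$ by Lemma \ref{eqs}. By \eqref{comp} and \eqref{W},
\begin{equation}\label{top}
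\langle X_*^{N-1}v,v'\rangle=(-1)^n\langle xv,v'\rangle,\qquad v,v'\in V .
\end{equation}
This form is nondegenerate on $M(l)=\bigoplus_{b>1-l}V(l)_b$. Hence $W_N(l)=\bigoplus_{i<N}X_*^iM(l)$ is nondegenerate, with all blocks of size $N$.

The orthogonal complement $V^c(l)$ of $W_N(l)$ in $W(l)$ has dimension $\mu_l\max(N-l,0)$. It is generated by the projection of $V(l)_{1-l}$, that is, by $\mu_l$ vectors of degree $N-l-1$. Its degrees are symmetric about zero. It therefore consists of $\mu_l$ blocks of size $N-l$ when $l<N$, and its grading is neutral.

By the graded Jacobson-Morozov theorem, the grading of $W_N(l)$ is a neutral grading plus an element $\eta_0$ which commutes with the corresponding triple. By \eqref{top}, the space $q(W_N(l))$ for the neutral grading is $M(l)$, with the form $-\langle xv,v'\rangle$. For either grading, the part where $\eta_0\ne0$ contributes a hyperbolic space to $q(W_N(l))$. The part where $\eta_0=0$ corresponds to $V(l)_1$. So $q(W_N(l))\sim-q(V(l))$ for both gradings.

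The part of $\fw$ on which $G'$ acts nontrivially is $\bigoplus_lq_l\otimes V'$, where
$$q_l=q(V^+(l))\perp q(W(l))\sim q(V^+(l))\perp q(V^c(l))\perp-q(V(l)).$$
The corresponding part of $\iso$ is $\bigoplus_lI_l\otimes V'$, with $I_l\subset q_l$ isotropic. Put
$$d=\dim(V(l)\otimes F^{N-1})_1,\qquad a=\dim V(l)_{N-1},\qquad a'=\dim V(l)_{N+1}=\dim V^+(l)_1 .$$
The kernel of $X_*$ on $W(l)_1$ is $X_*^{N-1}V(l)_{N+1}$, so $\dim q_l=d+a'$. The space $\fc_1$ omits $V(l)_{N-1}\otimes e_{N-2}$ and $V^+(l)_1$, so $\dim I_l=a'+(d-a)/2$. Hence $I_l^\perp/I_l$ has dimension $a-a'$. This is $\mu_N$ if $l=N$, and zero otherwise.

Comparing Witt classes and dimensions, we get $I_N^\perp/I_N\cong-q(V(N))$, and $q(V^c(l))\cong q(V(l))$ for even $l<N$. For odd $l<N$, the space $W_N(l)$ is split and $W(l)\sim-V(l)$, so $V^c(l)_0\cong-V(l)_0$. By \eqref{minus}, $V^c(l)\cong V^-(l)$.
\end{proof}

In the orthogonal case, we take the Siegel parabolic subgroup of $H_x$ which matches that of $H$ under this decomposition, as in Proposition \ref{desc}.

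\subsection{End of the Proof}
Define
$$\mathcal R(\Psi)=\int\limits_{[G']}\FJ_{(h^+,h_1),(x^+,X_*)}(\Psi,\Phi^*)(g)\,\overline{\theta_{\Phi^0}(g)}\,dg .$$
By Lemmas \ref{final} and \ref{rad}, we may add $\fr$ to the unipotent integration in $P_*$. Apply Lemma \ref{exch}(1), with $\beta(w)=\langle\Phi',\omega(w)\Phi^*\rangle$. The constant term of $\theta_{\Phi'}$ along $\iso$ is a theta series for $\iso^\perp/\iso$. By Lemma \ref{final}, its restriction to $G'$ has the form $\overline{\theta_{\Phi^0}}$, and every $\Phi^0$ arises. Thus
\begin{equation}\label{R}
P_*(\rho(\beta)\Psi)=\mathcal R(\Psi).
\end{equation}
Together with Lemma \ref{loc}, this gives $\mathcal R\prec P_0$.

By Lemma \ref{final} and Propositions \ref{sep} and \ref{desc},
$$\FJ_{h_1,X_*}\big(\mathcal E(W,1)\big)=\FJ_{x^-}\big(\mathcal E(V^-\perp V',\chi_{q(V)})\big).$$
Take for $\Phi^*$ a nonzero pure tensor with first factor $\Phi^+$. Then the functionals $\mathcal Z_x(\cdot,f'_s,\Phi)$ are exactly the functionals $\varphi\mapsto\mathcal R(\varphi\otimes E)$, with $E\in\mathcal E(W,1)$.

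We prove (1). Write $E=\sum_i\rho(\beta_i)E_i$, with $\beta_i\in C_c^\infty(H(F_S))$. Since $\mathcal R\prec P_0$, there are Schwartz functions $\Xi_i$ on $(G\times H)(F_S)$ such that, whenever $\pi(\alpha)\varphi=\varphi$,
$$\mathcal Z_x(\varphi,f'_s,\Phi)=\sum_i\mathcal R(\rho(\alpha\otimes\beta_i)(\varphi\otimes E_i))=\sum_iP_0(\rho(\Xi_i)(\varphi\otimes E_i)).$$
The period $P_0$ is invariant under the diagonal copy of $G(\A)$. So the last sum equals $P_0(\varphi\otimes\sum_i\rho(\Xi_i^\flat)E_i)$, where
$$\Xi_i^\flat(g')=\int\limits_{G(F_S)}\Xi_i(g,t(1,g)g')\,dg,\qquad g'\in H(F_S).$$
By \eqref{P0} this is (1). Part (2) follows from (1) and \eqref{basic}.

We prove (3). Fix $s_0$ and an integer $k$. If every $\xi(\varphi,f_s)$ has order at least $k$ at $s_0$, then so does every $\mathcal Z_x$, by (1).

Conversely, suppose that every $\mathcal Z_x$ has order at least $k$. Let $\mathcal V$ be spanned by the functions $\varphi\otimes E'$, where $\varphi\in\pi$ is smooth and unramified outside $S$, and $E'$ is a Laurent coefficient at $s_0$, of index less than $k$, of an element of $\mathcal E(W,1)$. This is a space of admissible functions, invariant under $(G\times H)(F_S)$. All the periods $\mathcal R$ vanish on it, by the density of $K$-finite vectors. The functions $\beta$ in \eqref{R} span a dense subspace of the Schwartz space of $\fw(F_S)$, so $P_*$ vanishes on $\mathcal V$. By \eqref{a}, \eqref{b} and Lemma \ref{loc}, so does $P_0$.

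Hence $W_x$ kills the Laurent coefficients of index less than $k$ of all $\xi(\varphi,f_s)$. They span a $G(F_S)$-invariant subspace of the vectors of $\pi$ unramified outside $S$. Such a subspace is zero or dense, and $W_x$ is continuous and nonzero. So it is zero, and every $\xi(\varphi,f_s)$ has order at least $k$.

Finally, at any $s_0$ the local doubling integrals can be made holomorphic and nonzero \cite{C-F-K}. So some $\mathcal Z_x/L^S(\pi\times\tau,s+\frac12)$ has order at most zero at $s_0$. Multiplying $f'_s$ by a power of $s-s_0$ makes the order zero. This completes the proof of Theorem \ref{main}.

\section{Examples}\label{ex}

\subsection{Integrals of Whittaker Type}
Let $x$ be regular for $Sp_{2k}$ or $SO_{2k+1}$. Then $r=1$, and the Eisenstein series is induced from $\tau$ itself. For $Sp_{2k}$, the cases $k>n$, $k=n$ and $k<n$ of \eqref{Z} are the integrals of \cite{G-R-S1}. For $SO_{2k+1}$ we get those of \cite{G} and \cite{S}. When $k=n=1$, the latter is the Jacquet-Langlands integral for $PGL_2$. Theorem \ref{main} derives all of them from the doubling integral.

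\subsection{New Way Type Integrals}
Let $G=Sp_{2k}$ and let $x$ have type $(2^k)$. Then $G'=G$, $H_x=Sp_{2nk}$, and $x^-$ has type $((2n-2)^k,1^{2k})$. For even $k$, \eqref{Z} is the integral of \cite{J-Y}. For odd $k$ its Eisenstein series is metaplectic.

\subsection{Integrals With No Unipotent Integration}
For three rectangular types both $x^+$ and $x^-$ vanish. If $x$ has type $((2n+1)^r)$, then $G'=H_x$ is a subgroup of $G$. If $x$ has type $((2n)^r)$, then $G'=H_x=G$. If $x$ has type $((2n-1)^r)$, then $G'=G$ is a subgroup of $H_x$. The three integrals are
$$\int\limits_{[H_x]}\varphi(g)E^*(f'_s)(g)\,dg,\qquad\int\limits_{[G]}\varphi(g)\overline{\theta_{\Phi^0}(g)}E^*(f'_s)(g)\,dg,\qquad\int\limits_{[G]}\varphi(g)E^*(f'_s)(g)\,dg .$$
By Theorem \ref{main}, each of them represents $L^S(\pi\times\tau,s+\frac12)$ when $W_x$ is nonzero on $\pi$, and vanishes identically otherwise.

\end{document}
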